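\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qtn}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bdd}{\partial}
\newcommand{\Int}{{\rm Int}\,}
\newcommand{\wind}{{\rm wind}}
\newcommand{\wrap}{{\rm wrap}}

\begin{document}

\title{Dehn surgery on coherent knots in a solid torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A knot $K$ in a solid torus $V$ is coherent if its wrapping number
equals its winding number. Twisting $V$ in $S^3$ turns $K$ and a slope
$r$ into knots $K_n$ with slopes $r_n$. For coherent hyperbolic knots
of arbitrary wrapping number we determine when an exceptional surgery
in $V$ becomes hyperbolic in $S^3$: at most three of the $K_n(r_n)$
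are hyperbolic unless $K$ belongs to an explicit family, the pierced
cables. For every wrapping number $q\geq 2$ we construct hyperbolic
pierced cables with a toroidal surgery for which all $K_n(r_n)$ are
hyperbolic. When $q=2$ these are counterexamples to a theorem of Wu.
The main tool is a bound on the number of points in which a dual knot
meets an essential annulus. The method also shows that if a hyperbolic
closed braid has an integral surgery containing an essential annulus,
then it is a pierced cable or its exterior has Heegaard genus at most
four.
\end{abstract}

\section{Introduction}

Let $K$ be a hyperbolic knot in a solid torus $V$, and let $(V,K,r)$
be the result of surgery on $K$ along a nontrivial slope $r$. The
surgery is {\em exceptional\/} if $(V,K,r)$ is not hyperbolic. It is
never reducible \cite{Sch}, and the surgeries yielding solid tori are
known \cite{Ga,Be}. Seifert fibered surgeries are integral \cite{MM}.
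Non-integral toroidal surgeries are classified in \cite{GL}, and
non-integral annular ones are restricted in \cite{GW}. Much less is
known about integral toroidal and Seifert fibered surgeries.

One reason to study them is that they should produce infinite families
of exceptional surgeries in $S^3$. Embed $V$ in $S^3$ as an unknotted
solid torus with $n$ full twists, and let $K_n$ and $r_n$ be the images
of $K$ and $r$. If $(V,K,r)$ is hyperbolic then so are almost all of
the surgered manifolds $K_n(r_n)$. Wu \cite{Wu2} raised the question
of the converse. His Theorem 4.3 asserts that it holds for wrapping
number 2: if $(V,K,r)$ is not hyperbolic then at most three $K_n(r_n)$
are hyperbolic. We show that the converse fails for every wrapping
number, including 2.

\bigskip\noindent
{\bf Theorem \ref{thm:examples}.}
{\em For each $q\geq 2$ there are infinitely many hyperbolic knots
$K\subset V$ with $\wrap(K)=\wind(K)=q$ which have an integral toroidal
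surgery $(V,K,r)$ such that $K_n$ and $K_n(r_n)$ are hyperbolic for
every $n$.}
\bigskip

Remark \ref{rem:gap} locates the case that is missed in \cite{Wu2}.

The examples have a simple description. Fill $V$ along a slope
$\alpha$, and let $c$ be the core of the filling. Call $K$ an
{\em $\alpha$-pierced cable\/} if in the filled manifold $K$ lies on
the boundary of a solid torus $U$, winding at least twice along $U$,
and $c$ meets $U$ in one unknotted arc. Surgery along the slope
determined by $\bdd U$ splits along an annulus into two {\em sides};
see Definition \ref{defn:pierced}. The examples are $m$-pierced
cables, where $m$ is the meridian of $V$.

Our main theorem says that there is no other source of such examples
among {\em coherent\/} knots, that is, knots with $\wrap(K)=\wind(K)$.
This class contains all closed braids.

\bigskip\noindent
{\bf Theorem \ref{thm:main}.}
{\em Let $K$ be a coherent hyperbolic knot in $V$, and let $(V,K,r)$
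be an exceptional surgery. The following are equivalent.

(1) $K_n(r_n)$ is hyperbolic for at least four values of $n$.

(2) $K_n(r_n)$ is hyperbolic for all but at most three values of $n$.

(3) $K$ is an $m$-pierced cable with slope $r$, one side of $(V,K,r)$
is a solid torus, and the other side is hyperbolic.}
\bigskip

For wrapping number 2 all the edges of an intersection graph on a
meridian disk are parallel. This is no longer true for larger wrapping
numbers, and for an integral surgery Euler characteristic does not
supply the short cycles on which the usual arguments rely. We
therefore work with cycles of arbitrary length, and obtain the
following bound for the dual knot $K_r$.

\bigskip\noindent
{\bf Theorem \ref{thm:hitting}.}
{\em Let $K$ be a coherent hyperbolic knot in $V$. Suppose that among
the essential annuli in $(V,K,r)$, the annulus $A$ meets $K_r$ in the
fewest points. Then $|A\cap K_r|\leq 2\Delta(m,\alpha)+2$, where
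$\alpha$ is the slope of $\bdd A$.}
\bigskip

The proof applies to Seifert fibered surgeries as well as toroidal
ones, and has the following consequence for closed braids.

\bigskip\noindent
{\bf Theorem \ref{thm:braid}.}
{\em Let $K$ be a hyperbolic closed braid in $V$ with an integral
surgery $(V,K,r)$ that contains an essential annulus. Then either $K$
is an $\alpha$-pierced cable with slope $r$ for some $\alpha$, or the
exterior of $K$ in $V$ has Heegaard genus at most $4$. In the second
case every $K_n$ has tunnel number at most $3$.}
\bigskip

Section 3 builds on earlier work about reducing spheres. That an
innermost cycle of $x$-edges surrounds a Scharlemann cycle is due to
Hayashi and Motegi \cite{HM}. The faces with two kinds of corners, the
clusters, and the idea of compressing along a well chosen pair of faces
come from Hoffman \cite{Ho} and from Lee, Oh and Teragaito \cite{LOT}.
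We carry this method over to annuli, where the edges of a Scharlemann
cycle are no longer all homotopic. Cable spaces with meridional fiber,
which cause the phenomenon in Theorem \ref{thm:examples}, also underlie
the pseudo-seiferters of Baker and Motegi \cite{BM}.

These results fall short of a classification of all exceptional
surgeries in $V$. For knots that are not coherent we prove only that
(1) and (2) of Theorem \ref{thm:main} are equivalent, and describe the
surgered manifold; see Theorem \ref{thm:dichotomy}.

\begin{qtn}
Does Theorem \ref{thm:main} hold without the assumption that $K$ is
coherent?
\end{qtn}

\section{Preliminaries and examples}

All 3-manifolds are compact and orientable. We write $N(\cdot)$ for a
regular neighborhood, $Z(\alpha)$ for a Dehn filling of $Z$, and
$Z[\beta]$ for the result of attaching a 2-handle along a curve
$\beta\subset\bdd Z$. The distance between two slopes is denoted by
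$\Delta$. An annulus or torus is {\em essential\/} if it is
incompressible and not boundary parallel. A manifold is {\em simple\/}
if it is irreducible and $\bdd$-irreducible and has no essential
annulus or torus.

Let $(m,l)$ be a meridian-longitude pair of $V$. Put $M=V-\Int N(K)$
and $W=(V,K,r)$. Then $K_n(r_n)=W(\alpha_n)$, where $\alpha_n=l-nm$.
When $K$ is hyperbolic, $W$ is irreducible by \cite{Sch}.

A {\em cable space\/} $C$ is a Seifert fibered space over an annulus
with one singular fiber, of index $q\geq 2$. We use the following
standard facts \cite{Go}. Let $\varphi$ be the fiber slope on one
boundary torus. Then the filling $C(\alpha)$ has compressible boundary
if and only if $\Delta(\alpha,\varphi)\leq 1$. If
$\Delta(\alpha,\varphi)=1$ then $C(\alpha)$ is a solid torus, whose
meridian has distance $q$ from the fiber. The meridians of two such
fillings $C(\alpha)$ and $C(\alpha')$ have distance
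$q^2\Delta(\alpha,\alpha')$.

\begin{defn}\label{defn:pierced}
{\rm Let $c$ be the core of the solid torus attached in $V(\alpha)$. A
knot $K\subset V$ is an {\em $\alpha$-pierced cable\/} if it lies on
the boundary of a solid torus $U\subset V(\alpha)$, it winds $q\geq 2$
times along $U$, and $c\cap U$ is a single boundary parallel arc in
$U$. Its {\em slope\/} is the framing $r$ of $K$ given by $\bdd U$.

The twice punctured torus $F=\bdd U\cap V$ cuts $V$ into a genus two
handlebody $H=U\cap V$ and a manifold $H'$. Since $r$ is the surface
slope,
$$(V,K,r)=H[K]\cup_A H'[K],$$
where $A$ is the annulus obtained by surgering $F$ along $K$. We call
$H[K]$ and $H'[K]$ the {\em sides\/} of $(V,K,r)$.}
\end{defn}

\begin{example}\label{example}
{\rm Write $S^1\times S^2=(S^1\times D_1)\cup(S^1\times D_2)$, and fix
a level sphere $\Sigma=D_1\cup D_2$. Put $U_1=S^1\times D_1$, and let
$U\subset \Int U_1$ be a concentric solid torus. Let $K\subset\bdd U$
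run $q\geq 2$ times along the longitude and once along the meridian.

Take a short arc on $\bdd U$, away from $\Sigma$, which crosses $K$
once. Push its interior into $U$, and extend its ends radially to
$\bdd U_1$. This gives an arc $h$ properly embedded in $U_1$. Removing
a collar $D_2\times I$ of $D_2$ from $S^1\times D_2$ leaves a ball
$B$. Let $h'$ be the core arc $\{0\}\times I$ of this collar. Join the
ends of $h$ to the ends of $h'$ by a 2-string tangle $\tau$ in $B$
whose exterior $X$ is simple. By Myers \cite[Theorem 1.1]{My} there are
such tangles with infinitely many different exteriors.

The knot $c=h\cup\tau\cup h'$ meets $\Sigma$ once. Its exterior $V$,
cut along the disk $D=\Sigma\cap V$, is the exterior of an arc joining
the two boundary spheres of $S^2\times I$, and so is a ball. Thus $V$
is a solid torus with meridian disk $D$, and $m$ is a meridian of $c$.
The knot $K$ meets $D$ in $q$ points of the same sign. Hence
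$\wrap(K)=\wind(K)=q$, and $K$ is an $m$-pierced cable. Let $r$ be its
slope.}
\end{example}

The next lemma will be used twice to prove hyperbolicity. Let $S$ be
the four punctured sphere $\bdd B\cap X$, so that $\bdd X$ is the union
of $S$ and two annuli.

\begin{lemma}\label{lemma:glue}
Let $Y$ be an irreducible manifold whose boundary consists of a genus
two surface $S\cup A_1\cup A_2$, where $A_1,A_2$ are annuli, and
possibly some tori. Suppose that in $X\cup_S Y$ the four annuli form a
single boundary torus $T_0$, on which they have slope $\mu$. Assume
that

(a) $S$ is incompressible in $Y$;

(b) every incompressible torus in $Y$ is boundary parallel;

(c) every annulus in $Y$ bounded by two essential curves of
$A_1\cup A_2$ is parallel into $A_1$ or $A_2$.

\noindent
Then $X\cup_S Y$ is hyperbolic, and so is its filling along any slope
on $T_0$ other than $\mu$.
\end{lemma}

\proof Let $Z$ be either a collar $T_0\times I$ or the filling solid
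torus, and put $L=Y\cup_{A_1\cup A_2}Z$. The manifold in question is
$X\cup_{\bdd X}L$. The annuli $A_i$ are incompressible in both $Y$ and
$Z$, so $L$ is irreducible.

Suppose $\bdd X$ has a compressing disk in $L$, and choose one that
meets $A_1\cup A_2$ minimally. The intersection is nonempty, by (a)
and because $\mu$ is essential in $Z$. It consists of spanning arcs of
the $A_i$. An outermost subdisk lies in $Y$ or in $Z$, and its
boundary meets the cores of $A_1\cup A_2$ in exactly one point. This
cannot happen in $Z$, where the two cores are parallel on $\bdd Z$. If
it happens in $Y$, the frontier of a neighborhood of the subdisk and
the annulus $A_i$ that it meets is a compressing disk for $S$,
contrary to (a). So $\bdd X$ is incompressible in $L$, and $X\cup L$ is
irreducible.

Since $X$ is simple, an incompressible torus in $X\cup L$ can be
isotoped into $L$. By (c) it can then be isotoped off $A_1\cup A_2$,
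and so by (b) it is boundary parallel. If $X\cup L$ were Seifert
fibered then the separating surface $\bdd X$ would be horizontal, so
$X$ would be an $I$-bundle and would contain essential annuli. Hence
$X\cup L$ is hyperbolic by Thurston's theorem for Haken manifolds.
\qed

\begin{thm}\label{thm:examples}
For each $q\geq 2$ there are infinitely many hyperbolic knots
$K\subset V$ with $\wrap(K)=\wind(K)=q$ which have an integral toroidal
surgery $(V,K,r)$ such that $K_n$ and $K_n(r_n)$ are hyperbolic for
every $n$.
\end{thm}

\proof Take $K$ and $r$ from Example \ref{example}. Let $\mu_1=\bdd
D_1$, and let $\mu_2$ be a meridian of $h$. Put
$$Y=U_1-\Int N(K\cup h),\qquad
Y'=\bigl(U_1-\Int (U\cup N(h))\bigr)[K].$$
The exterior of $h'$ in $D_2\times I$ is just a collar on an annular
neighborhood of $\mu_1$. Hence $M=X\cup_S Y$ and $H'[K]=X\cup_S Y'$,
where in each case the annulus $A_i$ has core $\mu_i$. Moreover
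$Y(r)=Y'\cup_A H[K]$, and $A$ has core $\mu_2$.

We first compute some fundamental groups. Let $u,y$ be the generators
of $\pi_1H$ dual to a meridian disk of $U$ and to the disk of
parallelism of the arc $h\cap U$. Then $\mu_2=y$ and $K=u^qy^{\pm1}$.
So $K$ is primitive, and $H[K]$ is a solid torus in which
$y=u^{\pm q}$.

The manifold $Y'$ is $A\times I$ with one 1-handle attached, so it is a
genus two handlebody. It has a meridian disk $D_v$ bounded by the
radial projection of $K$ to $\bdd U_1$. A second meridian disk $D_y$
lies over an arc in $F-K$ that joins the two boundary circles of $F$
and runs once along the longitude. The curve $\mu_1$ crosses $D_v$
coherently $q$ times and crosses $D_y$ once. With the dual generators
$v,y$ we get
$$\begin{array}{lll}
\pi_1Y'=\langle v,y\rangle, & \mu_1=v^qy^{\pm1}, & \mu_2=y,\\[2pt]
\pi_1Y(r)=\langle v,u\rangle,\quad & \mu_1=v^qu^{\pm q},\quad &
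\mu_2=u^{\pm q}.
\end{array}$$
Both groups are free, and the first injects into the second. The dual
knot $K_r$ crosses $D_v$ once, so it has exponent sum $\pm1$ in $v$.

We check the hypotheses of Lemma \ref{lemma:glue} for $Y'$. The classes
$\mu_1,\mu_2$ are primitive in $H_1(Y')$ and span a subgroup of index
$q\geq 2$. A nonseparating compressing disk for $S$ would make them
linearly dependent. A separating one would put them in different solid
tori, and they would generate $H_1(Y')$. This proves (a), and (b)
holds in any handlebody. For (c), independence implies that both ends
of the annulus lie on the same $A_i$. Together with a subannulus of
$A_i$ it forms a torus that is compressible and does not lie in a ball,
and so bounds a solid torus. There $\mu_i$ is longitudinal, because it
is not a proper power. This gives (c).

Now consider $Y$. Since $K$ is primitive, it is a core of the
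handlebody $U_1-\Int N(h)$. So $Y$ is $T^2\times I$ with a 1-handle
attached; it is irreducible and satisfies (b). Condition (a) holds
because $S$ is incompressible in $Y'$, and hence in $Y(r)\supset Y$.

For (c), the curves $\mu_1,\mu_2$ are independent in $H_1(Y(r))$, so
again we obtain a torus containing some $\mu_i$. Neither $\mu_i$ is a
proper power in $\pi_1Y$. For $\mu_1$ this is visible in $\pi_1Y(r)$,
and for $\mu_2$ in $\pi_1(U_1-h)$. So if the torus is compressible we
conclude as before. Otherwise it is parallel to $\bdd N(K)$, and
$\mu_i$ is conjugate in $\pi_1Y(r)$ to a power $K_r^j$. Comparing
exponent sums in $v$ gives $|j|=q$ if $i=1$, and $j=0$ if $i=2$. But
$v^qu^{\pm q}$ is not a proper power and $u^{\pm q}\neq 1$. This proves
(c).

By Lemma \ref{lemma:glue}, the manifold $M$ and all its fillings
$M(\alpha_n)$ are hyperbolic. That is, $K$ and all $K_n$ are
hyperbolic. Likewise $H'[K]$ is hyperbolic, and so is its filling
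along any slope other than $\mu_2$.

The union of the solid torus $H[K]$ and a collar of $\bdd W$ is a cable
space $C$ of index $q$. Its fiber has slope $m$ on $\bdd W$, and its
complement is a copy of $H'[K]$. So $W$ is toroidal. Since
$\Delta(\alpha_n,m)=1$, each $C(\alpha_n)$ is a solid torus whose
meridian has distance $q$ from the fiber $\mu_2$. Therefore $K_n(r_n)$
is a filling of $H'[K]$ along a slope other than $\mu_2$, and it is
hyperbolic.

Finally, a hyperbolic manifold contains only finitely many closed
incompressible genus two surfaces up to isotopy. So infinitely many
choices of $X$ give infinitely many knots.
\qed

\begin{remark}\label{rem:gap}
{\rm For $q=2$ these knots contradict Theorem 4.3 of \cite{Wu2}. The
proof of Lemma 4.1(4) there places a Scharlemann disk on the side of
the essential torus that does not contain $\bdd V$. This can fail when
the torus meets $D$ in a circle parallel to $\bdd D$. In our examples
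the frontier of $C$ does so, and the Scharlemann disk, which is a
meridian disk of $U$, lies in $C$.}
\end{remark}

\section{Essential annuli after surgery on a coherent knot}

In this section $K$ is a hyperbolic knot meeting a meridian disk $D$ of
$V$ in $w$ points, all of the same sign, and $W=(V,K,r)$ contains an
essential annulus. Choose an essential annulus $A$ so that
$t=|A\cap K_r|$ is as small as possible, and let $\alpha$ be its
boundary slope. Since $M$ is hyperbolic, $t\geq 1$. Let $\delta$ be the
distance from $r$ to the meridian of $K$.

We use intersection graphs as in \cite{CGLS,GW}. By minimality,
$P=D\cap M$ and $Q=A\cap M$ are incompressible and
$\bdd$-incompressible in $M$. We may assume that their boundaries meet
minimally, and that no arc or circle of $P\cap Q$ is trivial in either
surface. The arcs are the edges of graphs $\Gamma_D\subset D$ and
$\Gamma_A\subset A$, whose fat vertices are the components of
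$D\cap N(K)$ and $A\cap N(K_r)$.

Number the vertices of $\Gamma_A$ modulo $t$ in their order along
$K_r$. An edge endpoint in $\Gamma_D$ has {\em label\/} $x$ if it lies
on vertex $x$ of $\Gamma_A$. Each label appears $\delta$ times at each
vertex of $\Gamma_D$. An edge is {\em interior\/} if it misses
$\bdd V$, and is a {\em boundary edge\/} if exactly one of its ends is
on $\bdd V$. An {\em $x$-edge\/} has an endpoint labeled $x$, and an
{\em $xy$-edge\/} has endpoints labeled $x$ and $y$. An
{\em $x$-cycle\/} is a cycle of interior $x$-edges in $\Gamma_D$.

Coherence is used in two ways. First, each component of $\bdd Q$
crosses $\bdd P$ with a constant sign, which we call the {\em sign\/}
of that component. The two ends of an arc of $P\cap Q$ have opposite
signs. In particular the two labels of an interior edge are different.
Second, when the boundary of a face of $\Gamma_D$ is given the
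orientation induced from $D$, all its corners run along $K_r$ in the
same direction. We may assume that each runs from a label $i$ to the
label $i+1$. Such a corner is denoted by $[i,i+1]$. It lies on the
1-handle $J_i\subset N(K_r)$ between vertices $i$ and $i+1$.

The minimality of $t$ will be applied through the following lemma.

\begin{lemma}\label{lemma:exchange}
Let $G\subset A$ be a disk, or a subannulus containing one component of
$\bdd A$. Let $G'\subset W$ be a surface homeomorphic to $G$ that meets
$A$ only in the frontier circle of $G$, and whose other boundary
circle, if any, lies on $\bdd W$. Suppose that $G$ and $G'$ meet $K_r$
in $k$ and $k'$ points, with $k'<k$. Then $G$ is an annulus and
$k+k'\geq t$.
\end{lemma}

\proof By minimality, $(A-G)\cup G'$ is not isotopic to $A$. Since $W$
is irreducible, $G$ is therefore not a disk. So $G\cup G'$ is a
properly embedded incompressible annulus. If $k+k'<t$ then it is
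parallel into $\bdd W$ across a solid torus $\Pi$. If $A-G$ lies in
$\Pi$, then $A$ is an incompressible annulus in $\Pi$ with boundary in
the annulus $\Pi\cap\bdd W$, and so $A$ is boundary parallel. Otherwise
$\Pi$ gives an isotopy from $A$ to $(A-G)\cup G'$. Both are impossible.
\qed
\bigskip

A {\em Scharlemann face\/} is a disk face $E$ of $\Gamma_D$ whose edges
are interior and whose corners are all of the same type $[i,i+1]$. It
has $q\geq2$ corners, since there are no trivial arcs. Let
$\Theta_E\subset A$ be the union of its edges and the vertices $i$ and
$i+1$. Parts (1), (2) and (4) of the next lemma are well known; compare
\cite[Section 5]{Wu1}.

\begin{lemma}\label{lemma:sch}
Let $E$ be a Scharlemann face.

(1) $A$ is separating.

(2) $\Theta_E$ does not lie in a disk in $A$. So $A-\Theta_E$ consists
of two annular regions and possibly some disk regions.

(3) Each annular region contains at most $t/2-1$ vertices.

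(4) If $t\geq3$ then all Scharlemann faces have the same type of
corner.
\end{lemma}

\proof The vertices $i$ and $i+1$ have opposite signs, so both ends of
$J_i$ are attached to the same side of $A$. The curve $\bdd E$ runs $q$
times over $J_i$ in the same direction. Let $G\subset A$ be a
subannulus containing $\Theta_E$. Tubing $G$ along $J_i$ and
compressing along $E$ gives an annulus $G'$ with the same boundary,
which meets $K_r$ in two fewer points.

(1) Take $G=A$. If $A$ were nonseparating then so would be the
homologous annulus $G'$. It would be essential, contrary to minimality.

(2) Otherwise a neighborhood of the union of such a disk, $J_i$ and $E$
would be a punctured lens space in $W$.

(3) Suppose the region contains $v$ vertices. Let $G$ be a neighborhood
of its complement, and push $G'$ off $A$. Lemma \ref{lemma:exchange}
gives $(t-v)+(t-v-2)\geq t$.

(4) Suppose $E'$ has a different type of corner. As $t\geq 3$, the
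graphs $\Theta_E$ and $\Theta_{E'}$ share at most one vertex. Apart
from this vertex, $\Theta_{E'}$ lies in a single region $\rho$ of
$A-\Theta_E$, and $\Theta_E$ lies in a single region $\rho'$ of
$A-\Theta_{E'}$. By (2) both regions are annular. The complement of
$\rho$, with the shared vertex removed, is connected and misses
$\Theta_{E'}$, so it lies in $\rho'$. Hence $\rho\cup\rho'$ contains at
least $t-1$ vertices, contradicting (3).
\qed
\bigskip

When $t\geq 3$ and Scharlemann faces exist, we number the vertices so
that their corners are $[1,2]$. By Lemma \ref{lemma:sch}(1) the signs
of the vertices alternate. So $t\geq4$, the vertices $0,1,2,3$ are
distinct, and the corners $[i,i+1]$ of any one face have $i$ of a fixed
parity.

A {\em cluster\/} is a collection of disk faces of $\Gamma_D$ with only
interior edges, consisting of $k\geq 1$ Scharlemann faces and some
{\em outer faces}, with the following properties.

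(i) The corners of each outer face are of types $[0,1]$ and $[2,3]$,
and both types occur.

(ii) The $12$-edges of the outer faces are exactly the edges of the $k$
Scharlemann faces.

(iii) The graph with a node for each of these faces, and an edge dual
to each of these $12$-edges, is a tree.

\begin{lemma}\label{lemma:cluster}
If $\Gamma_D$ has an $x$-cycle then it has a Scharlemann face. If in
addition $t\geq3$ and $x\neq1,2$, then it has a cluster.
\end{lemma}

\proof Consider the subgraph of $\Gamma_D$ formed by all vertices and
all $x$-edges, and take an innermost $x$-cycle. Every vertex carries
the label $x$, and every edge carries it at most once. So no component
of the subgraph inside this cycle is a tree. It follows that the
subgraph has a single face $\Omega$ inside the cycle, and that $\Omega$
is a disk in $P$. The remaining edges in $\Omega$ cut it into disk
faces of $\Gamma_D$, and the dual graph $\mathcal T$ of this
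subdivision is a tree.

Order the types of corners linearly by
$$[x,x+1]<[x+1,x+2]<\cdots<[x-1,x].$$
Going around a face we pass from a corner $[i-1,i]$, along an
$ij$-edge, to a corner $[j,j+1]$. Call the edge an {\em ascent\/} of
that face if the second corner is greater than the first. An $x$-edge
is never an ascent, because it leaves the greatest corner or arrives at
the least. Any other $ij$-edge leads from $[i-1,i]$ to $[j,j+1]$ on one
side, and from $[j-1,j]$ to $[i,i+1]$ on the other. Since $i\neq j$, it
is an ascent on exactly one side.

A tree has more nodes than edges, so some face in $\Omega$ has no
ascent. Its corners are all equal, so it is a Scharlemann face.

Now suppose $t\geq 3$ and $x\neq1,2$. Then $[0,1]<[1,2]<[2,3]$ are
consecutive in our order. Contract every edge of $\mathcal T$ that is
dual to an edge of a Scharlemann face. The result is again a tree. By
the same count one of its nodes is a set $\mathcal C$ of faces, all of
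whose ascents are edges of Scharlemann faces. We claim that
$\mathcal C$ is a cluster.

Let $g\in\mathcal C$ be a face that is not a Scharlemann face. It has
at least one ascent, and each ascent leads from $[0,1]$ to $[2,3]$.
Between ascents its corners do not increase. So they all lie between
$[0,1]$ and $[2,3]$, and $[1,2]$ is excluded by parity. This gives (i).
Each $12$-edge of $g$ is an ascent of $g$, so it belongs to a
Scharlemann face, and that face is in $\mathcal C$. In particular
$k\geq 1$. Conversely, an edge of a Scharlemann face in $\mathcal C$ is
not an $x$-edge. So the face on its other side is in $\mathcal C$, and
has corners $[0,1]$ and $[2,3]$. This gives (ii). Property (iii) holds
because $\mathcal C$ spans a subtree of $\mathcal T$.
\qed

\begin{lemma}\label{lemma:nocluster}
There is no cluster.
\end{lemma}

\proof Suppose there is one, with $k$ Scharlemann faces. Cap off
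$\bdd A$ abstractly by two disks to form a sphere $\hat A$.

Tubing $\hat A$ along $J_1$ gives a torus. The boundaries of the $k$
Scharlemann faces are disjoint essential curves on it, so they are
parallel, and each crosses the meridian of the tube coherently.
Therefore the faces have the same number $q\geq2$ of edges, and around
vertex $1$ their edges recur with period $k$. In other words, the edges
can be numbered cyclically as $e_i$, $i\in\mathbb Z/kq$, so that $e_i$
and $e_j$ belong to the same Scharlemann face if and only if
$i\equiv j \pmod k$.

These edges cut $\hat A$ into $kq$ bigons. By (i) each outer face has a
$03$-edge, so the vertices $0$ and $3$ lie in the same bigon. Choose
the numbering so that it is the bigon between $e_0$ and $e_1$. Every
edge of an outer face, other than a $12$-edge, has an end at $0$ or $3$
and so lies in this bigon. Call $e_{1-k},\dots,e_0$ {\em left\/} edges
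and $e_1,\dots,e_k$ {\em right\/} edges. They are distinct because
$q\geq 2$.

We now choose two outer faces. By (iii) there are $1+k(q-1)$ outer
faces, and each $e_i$ lies on exactly one of them. For each $j$ exactly
$k(q-1)$ of the $e_i$ lie outside the set $\{e_j,\dots,e_{j+k-1}\}$. So
some outer face $g_j$ has all its $12$-edges in this set. For
$1-k\leq j\leq 1$, let $\ell_j$ be the number of left edges of $g_j$.
Then $\ell_{1-k}>0$ and $\ell_1=0$. Fix $j$ with $1-k\leq j\leq 0$ and
$\ell_j\neq\ell_{j+1}$, and put $g=g_j$ and $g'=g_{j+1}$.

The edges $e_j$ and $e_{j+k}$ belong to one Scharlemann face $E$, and
they bound the region $\rho$ of $A-\Theta_E$ that contains the vertices
$0$ and $3$. All edges of $g$ and $g'$ lie in the closure of $\rho$.
Let $G\subset A$ be a neighborhood of the union of this closure and the
vertices $1$ and $2$. By Lemma \ref{lemma:sch}(2), $G$ is a disk or an
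annulus containing one component of $\bdd A$. It contains $v+2$
vertices, where $v$ is the number of vertices in $\rho$.

Tube $G$ along $J_0$ and $J_2$ to obtain a genus two surface $\Sigma$.
The curves $\bdd g$ and $\bdd g'$ are disjoint and lie on $\Sigma$.
Each is nonseparating, since it runs over each tube coherently.

We claim that they are not parallel on $\Sigma$. Suppose they cobound
an annulus. Because they cross the boundary circles of the vertices
$0,1,2,3$ coherently, these circles meet the annulus in spanning arcs,
and cut it into rectangles. The rectangles pair the $12$-edges of $g$
with those of $g'$. A left edge cannot be paired with a right edge.
Indeed, of the two bigons that such edges bound in $\hat A$, one
contains the vertex $0$, and the other contains one of the capping
disks by Lemma \ref{lemma:sch}(2). So neither lies in $\Sigma$. Hence
$\ell_j=\ell_{j+1}$, a contradiction. This proves the claim.

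Compress $\Sigma$ along $g$ and $g'$. If $\bdd g\cup\bdd g'$ does not
separate $\Sigma$, the result is a planar surface $G'$ with
$\bdd G'=\bdd G$. If it does separate, the result has two components,
one of genus one and a planar one $G'$. By the claim $G'$ is not a
sphere. If $G$ is an annulus then $G'$ is not a disk, since $A$ is
incompressible. So $\bdd G'=\bdd G$ in this case too.

Thus $G'$ is homeomorphic to $G$. After it is pushed off $A$ toward the
side containing $J_0$ and $J_2$, it meets $K_r$ in at most $v-2$
points. By Lemma \ref{lemma:exchange}, $G$ is an annulus and
$(v+2)+(v-2)\geq t$. So $\rho$ is an annular region with at least $t/2$
vertices. This contradicts Lemma \ref{lemma:sch}(3).
\qed

\begin{lemma}\label{lemma:forest}
Suppose that either $\Gamma_D$ has no Scharlemann face, or $t\geq3$ and
$x\neq1,2$. Then there is no $x$-cycle, and the vertex $x$ of
$\Gamma_A$ is incident to a boundary edge.
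\end{lemma}

\proof The first assertion follows from Lemmas \ref{lemma:cluster} and
\ref{lemma:nocluster}. There are $\delta w\geq w$ $x$-edges and only
$w$ vertices in $\Gamma_D$. So if all the $x$-edges were interior they
would contain a cycle.
\qed

\begin{thm}\label{thm:hitting}
Let $K$ be a coherent hyperbolic knot in $V$. Suppose that among the
essential annuli in $(V,K,r)$, the annulus $A$ meets $K_r$ in the
fewest points. Then $|A\cap K_r|\leq 2\Delta(m,\alpha)+2$, where
$\alpha$ is the slope of $\bdd A$.
\end{thm}

\proof We may assume $t\geq3$. By Lemma \ref{lemma:forest} at least
$t-2$ vertices of $\Gamma_A$ are incident to boundary edges. The number
of boundary edges is at most $|\bdd A\cap\bdd D|=2\Delta(m,\alpha)$.
\qed

\section{Surgery on $K_n$}

We begin with a statement that holds for all hyperbolic knots in $V$.
It relies on two known results about an irreducible manifold whose
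boundary is a torus. By \cite[Theorem 2.0.1]{CGLS}, if an essential
torus compresses in two fillings at distance at least 2, then it
cobounds a cable space with the boundary. By \cite{LM}, if the manifold
is hyperbolic then any two of its nonhyperbolic fillings are at
distance at most 8.

\begin{thm}\label{thm:dichotomy}
Let $K$ be a hyperbolic knot in $V$, and suppose that $W=(V,K,r)$ is
not hyperbolic.

(1) If $W$ is the union along a torus of a hyperbolic manifold and a
cable space $C\supset\bdd W$ whose fiber has slope $m$, then $K_n(r_n)$
is hyperbolic for all but at most three $n$.

(2) Otherwise $K_n(r_n)$ is hyperbolic for at most three $n$.
\end{thm}

\proof (1) Let $Z$ be the hyperbolic piece and $q$ the index of $C$.
Then $K_n(r_n)=Z(\gamma_n)$, where
$\Delta(\gamma_n,\gamma_{n'})=q^2|n-n'|\geq 4|n-n'|$. If two of these
fillings are nonhyperbolic then $|n-n'|\leq2$.

(2) Recall that $W$ is irreducible. If it is atoroidal then it is
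Seifert fibered, and none of its fillings is hyperbolic. So let $T$ be
an essential torus in $W$. If $W(\alpha_n)$ is hyperbolic then $T$
compresses in it. If some essential torus does not cobound a cable
space with $\bdd W$, this happens for at most two $n$, since
$\Delta(\alpha_n,\alpha_{n'})=|n-n'|$.

We may therefore assume that every essential torus cobounds a cable
space with $\bdd W$. Write $W=Z\cup_TC$. Then $Z$ is atoroidal, because
a cable space contains no essential torus. If the fiber slope $\varphi$
of $C$ on $\bdd W$ is not $m$, then $\Delta(\alpha_n,\varphi)\leq1$ for
at most three $n$, and we are done. If $\varphi=m$ then by hypothesis
$Z$ is not hyperbolic, so it is Seifert fibered. Each $K_n(r_n)$ is
then a filling of $Z$, and is not hyperbolic.
\qed
\bigskip

We return to the notation of Section 3, with $K$ coherent.

\begin{lemma}\label{lemma:two}
Suppose $t=2$.

(1) If $r$ is integral and $\Gamma_D$ has a Scharlemann face, then $K$
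is an $\alpha$-pierced cable with slope $r$, and $A$ cuts $W$ into its
two sides.

(2) If $\alpha=m$ then $r$ is integral and $\Gamma_D$ has a Scharlemann
face.
\end{lemma}

\proof We first make an observation that holds for any $r$. Let $E$ be
a Scharlemann face with $q$ corners. By Lemma \ref{lemma:sch}(1), $Q$
separates $M$. Let $H$ be the piece containing $E$. Tubing $A$ and
compressing along $E$ gives an annulus $A'\subset H$ that is disjoint
from $N(K_r)$. It is incompressible, because its boundary is parallel
to that of $A$. Since $M$ is hyperbolic, $A'$ is parallel in $M$ into
$\bdd V$.

One side of $A'$ in $M$ contains $\bdd N(K)$. The other side is $H$ cut
along $E$, and so this is a solid torus in which $\alpha$ is
longitudinal. In $V(\alpha)$, the curves $\bdd A$ bound two meridian
disks of the attached solid torus. They cut off a 2-handle attached to
$H$ along $\alpha$, whose cocore is an arc of $c$. It follows that
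$U=H[\alpha]$ is a solid torus with meridian disk $E$, and that
$c\cap U$ is a boundary parallel arc. The annulus $H\cap\bdd N(K)$ has
slope $r$ on $\bdd N(K)$, and it winds $q\geq 2$ times along $U$.

(1) Since $r$ is integral, $K$ is isotopic through $N(K)$ to the core
of this annulus, and $\bdd U$ gives it the framing $r$. The two pieces
into which $A$ cuts $W$ are $H[K]$ and $H'[K]$.

(2) All edges are now interior, so $\Gamma_D$ has a $1$-cycle. By Lemma
\ref{lemma:cluster} it has a Scharlemann face. Hence $A$ is separating,
and every disk face is a Scharlemann face.

Suppose $\delta\geq2$. Cutting $P$ along its $\delta w$ arcs gives a
surface of Euler characteristic $1-w+\delta w>\delta w/2$. So there are
more than $\delta w/2$ disk faces. There are $\delta w$ corners on each
side of $A$, and each disk face uses at least two. Thus there are
Scharlemann faces on both sides of $A$.

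By the observation above, the exterior of $K$ in $V(m)$ is then the
union of two solid tori along an annulus with boundary slope $r$, which
winds at least twice along each. So it is Seifert fibered over a disk
with two singular fibers, and $r$ is the fiber slope. The meridian of
$K$ has distance $\delta\geq2$ from the fiber. Hence $V(m)$ is Seifert
fibered over a sphere with three singular fibers, and has noncyclic
fundamental group. This is impossible, as $V(m)=S^1\times S^2$.
\qed

\begin{thm}\label{thm:main}
Let $K$ be a coherent hyperbolic knot in $V$, and let $(V,K,r)$ be an
exceptional surgery. The following are equivalent.

(1) $K_n(r_n)$ is hyperbolic for at least four values of $n$.

(2) $K_n(r_n)$ is hyperbolic for all but at most three values of $n$.

(3) $K$ is an $m$-pierced cable with slope $r$, one side of $(V,K,r)$
is a solid torus, and the other side is hyperbolic.
\end{thm}

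\proof Assume (1). By Theorem \ref{thm:dichotomy}, $W=Z\cup C$, where
$Z$ is hyperbolic and $C$ is a cable space with fiber slope $m$. The
vertical annulus in $C$ that has both ends on $\bdd W$ and cuts off the
singular fiber is essential in $W$. It cuts $W$ into a solid torus and
a copy of $Z$. Since $Z$ has no essential annulus, every essential
annulus in $W$ can be isotoped into $C$, and is then isotopic to this
one.

So the annulus $A$ of Section 3 is separating and has slope $\alpha=m$.
By Theorem \ref{thm:hitting} we have $t\leq2$. Since $t$ is even and
positive, $t=2$. Now (3) follows from Lemma \ref{lemma:two}.

Assume (3), and let $q$ be the number of times that $m$ winds along the
side which is a solid torus. If $q=0$ then $W$ is reducible, and if
$q=1$ then $W$ is hyperbolic. So $q\geq2$. The union of the solid torus
and a collar of $\bdd W$ is then a cable space with fiber slope $m$ and
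hyperbolic complement. Theorem \ref{thm:dichotomy}(1) gives (2).
Clearly (2) implies (1).
\qed

\section{Surgery on closed braids}

When $K$ is a closed braid, $P$ is a fiber of a fibration of $M$ over
the circle. The absence of $x$-cycles then controls the Heegaard genus
of $M$. A Seifert fibered space with torus boundary, other than a solid
torus, contains an essential annulus. So by \cite{MM} the following
theorem applies to every Seifert fibered surgery on $K$ that is not a
solid torus.

\begin{thm}\label{thm:braid}
Let $K$ be a hyperbolic closed braid in $V$ with an integral surgery
$(V,K,r)$ that contains an essential annulus. Then either $K$ is an
$\alpha$-pierced cable with slope $r$ for some $\alpha$, or the
exterior of $K$ in $V$ has Heegaard genus at most $4$. In the second
case every $K_n$ has tunnel number at most $3$.
\end{thm}

\proof By Lemma \ref{lemma:two}(1) we may assume that either there is
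no Scharlemann face or $t\geq3$. We first find a label $x$ such that
there is no $x$-cycle, and the edges at the vertex $x$ of $\Gamma_A$
fall into at most three parallel families. Regard the two capping disks
of the sphere $\hat A$ as additional vertices. The signs make
$\Gamma_A$ a bipartite graph on $\hat A$. Replace each parallel family
by a single edge.

Suppose there is no Scharlemann face. The reduced graph has $t+2$
vertices and no bigons, so it has at most $2t$ edges. By Lemma
\ref{lemma:forest} at least $t$ of them are boundary edges. So the
valences of the $t$ original vertices add up to at most $3t$, and one
of these vertices will do.

Suppose there is a Scharlemann face $E$. By Lemma \ref{lemma:forest}
every vertex other than $1$ and $2$ has a boundary edge, so it lies in
an annular region of $A-\Theta_E$. Choose an annular region $\rho$
containing $v\geq1$ vertices. They are all joined to the same capping
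disk, so they have the same sign. Their edges can therefore end only at
that disk and at one vertex $y\in\{1,2\}$. These edges form a bipartite
graph with $v+2$ vertices. It has at most one bigon face, namely the
face containing the rest of $\Theta_E$. So it has at most
$2v+1\leq3v$ edges, and one of the $v$ vertices will do.

Let $k\leq3$ be the number of families at $x$. Each family lies in a
rectangle $R_i\subset Q$ between its first and last edges. Let $M_0$ be
$M$ with an open neighborhood of $R_1\cup\dots\cup R_k$ removed. It is
the exterior in $M$ of $k$ arcs, at least one of which joins the two
components of $\bdd M$. We claim that $M_0$ is a handlebody.

Since $r$ is integral, the label $x$ appears once at each vertex of
$\Gamma_D$. The interior $x$-edges form a forest. A tree of this forest
with $j$ vertices carries $j$ labels $x$ and has $j-1$ edges, so
exactly one $x$-edge joins it to $\bdd D$. Hence $P\cap M_0$, which is
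$P$ cut along the $x$-edges, is a disk.

Cutting $M$ along $P$ gives $P\times I$, and cuts the $R_i$ into disks,
each of which meets $\bdd P\times I$ in two spanning arcs. These disks
can be isotoped to be vertical. So $M_0$ cut along the disk $P\cap M_0$
is the product of $I$ and a surface with boundary, which is a union of
handlebodies. This proves the claim.

The handlebody $M_0$ has genus $k+1\leq4$. The rest of $M$ is a
neighborhood of the union of $\bdd M$ and the $k$ arcs, which is a
compression body. Thus $M$ has a Heegaard splitting of genus at most
$4$, and so does the exterior $M(\alpha_n)$ of $K_n$.
\qed

\end{document}
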